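\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{Im}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cO}{\mathcal O}
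\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathbb F}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Inclusions of cores and rational singularities]{Inclusions of cores and rational singularities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuma, Watanabe and Yoshida proved that a normal surface singularity over an algebraically closed field of characteristic $\ne2$ is rational exactly when the core preserves inclusions of integrally closed $\m$-primary ideals. We find all excellent normal local domains of dimension $d\ge2$ with this property: they are the two-dimensional rational singularities whose residue field is not $\F_2$. We also extend the characterization to every dimension and characteristic. An excellent Cohen--Macaulay isolated singularity with a canonical module and infinite residue field is pseudo-rational if and only if $I^{d-2}\core(I')\subset\core(I)$ for all integrally closed $\m$-primary ideals $I'\subset I$. No Noetherian local ring admits a smaller exponent.
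\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring of dimension $d\ge2$ with residue field $k$. The \emph{core} of an ideal $I$, which goes back to Rees and Sally \cite{RS}, consists of the elements lying in every reduction of $I$. Huneke and Swanson \cite{HS} asked whether $I'\subset I$ implies $\core(I')\subset\core(I)$ when both ideals are integrally closed. Principal ideals $I'$ give trivial counterexamples, so we consider $\m$-primary ideals.

Hyry and Smith \cite[5.5.1]{HyS} obtained a partial positive answer in characteristic zero, when the Rees algebra of $I'$ has rational singularities. Lee \cite{Lee} showed that the answer is negative in a four-dimensional regular local ring. Okuma, Watanabe and Yoshida \cite[Theorem 3.2]{OWY} then discovered that the question detects rationality. For a two-dimensional excellent normal local domain over an algebraically closed field of characteristic $\ne2$, they proved that the answer is positive if and only if the ring is a rational singularity.

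Our first theorem removes the restrictions on the dimension, the characteristic and the residue field. The ring need not contain a field, and regular rings count as rational singularities. Characteristic $2$ turns out to be harmless, but one residue field is a true exception.

\begin{thm}[See Theorem \ref{main1}]\label{I1}
For an excellent normal local domain $A$ of dimension $d\ge2$, the following are equivalent.
\begin{enumerate}
\item $\core(I')\subset\core(I)$ whenever $I'\subset I$ are integrally closed $\m$-primary ideals.
\item $d=2$, $A$ is a rational singularity, and $k$ has more than two elements.
\end{enumerate}
\end{thm}

Thus condition (1) has to be modified if it is to detect rationality for $d\ge3$. The next theorem gives the modification. It is stated for pseudo-rational rings, the characteristic-free form of rational singularities due to Lipman and Teissier \cite{LT}.

\begin{thm}[See Theorem \ref{main2} and Proposition \ref{sharp}]\label{I2}
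Let $A$ be an excellent Cohen--Macaulay local ring of dimension $d\ge2$ with a canonical module and infinite residue field. Assume that $A_\p$ is pseudo-rational (for instance, regular) for all primes $\p\ne\m$. Then the following are equivalent.
\begin{enumerate}
\item $I^{d-2}\core(I')\subset\core(I)$ whenever $I'\subset I$ are integrally closed $\m$-primary ideals.
\item $A$ is pseudo-rational.
\end{enumerate}
With $d-3$ in place of $d-2$, condition {\rm(1)} fails in every Noetherian local ring of dimension $d\ge3$.
\end{thm}

The assumption on the $A_\p$ cannot be dropped (Example \ref{nonisol}). Both theorems come from results about a single ideal $I$, of which the following is one. Its first part answers \cite[Question 4.12]{OWY}, which asks for these two inclusions when $d=2$ and $I$ is a $p_g$-ideal. They were proved in \cite[Theorem 4.11]{OWY} when both $I$ and $I'$ are $p_g$-ideals.

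\begin{thm}[See Theorem \ref{stable}]\label{I3}
Let $A$ be Cohen--Macaulay with infinite residue field, and let $I$ be an integrally closed $\m$-primary ideal with minimal reduction $Q$.
\begin{enumerate}
\item If $I^2=QI$, then $\core(I')\subset\core(I)$ and $Q':I'\subset Q:I$ for every integrally closed $\m$-primary ideal $I'\subset I$ with minimal reduction $Q'$.
\item Let $A$ be analytically unramified, with $d\ge3$ or $\chr k\ne2$. If $\core(I')\subset\core(I)$ for all such $I'$, then $I^2=QI$.
\end{enumerate}
\end{thm}

The idea of disproving an inclusion by means of a stable ideal through a prescribed element is that of \cite[3.4, 5.1]{OWY}. Our stable ideals, built from reduced curves, are modeled on Lee's example. The inclusions themselves are proved without computing any core, by applying the Huneke--Itoh theorem to a map between two Koszul complexes.

Section \ref{s:pre} collects the facts we need about reductions and pseudo-rational rings. In Section \ref{s:main} we deduce Theorems \ref{I1} and \ref{I2} from the later sections. Section \ref{s:comp} compares the cores of two ideals, Section \ref{s:exist} constructs ideals with large core, and Section \ref{s:finite} treats finite residue fields.

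\section{Preliminary on reductions and rational singularities}\label{s:pre}

In the whole paper $(A,\m,k)$ is a Noetherian local ring of dimension $d\ge2$, and \emph{the letters $I$ and $I'$ are reserved for integrally closed $\m$-primary ideals}. A \emph{parameter reduction} is a reduction generated by $d$ elements. If $k$ is infinite, every reduction of $I$ contains a parameter reduction, and these are the minimal reductions. For any $k$, some power of a given $\m$-primary ideal has a parameter reduction. We write $A(t)=A[t]_{\m[t]}$. Integral closure of $\m$-primary ideals commutes with extension to $A(t)$ and to the completion $\widehat A$. See \cite{SH} for these facts.

The first lemma is well known.

\begin{lem}\label{compl}
The ideal $\core(I)$ is $\m$-primary, and $\core(I\widehat A)=\core(I)\widehat A$.
\end{lem}

\begin{proof}
Put $F_n=I^n/\m I^n$. In the affine scheme of linear endomorphisms $\phi$ of $F_1$, the conditions $\phi(F_1)F_r=F_{r+1}$ define an ascending chain of open sets. The chain is stationary, so one integer $r$ satisfies $I^{r+1}=JI^r$ for all reductions $J$ of $I$. Hence $I^{r+1}\subset\core(I)$. Extension to $\widehat A$ is a bijection on $\m$-primary ideals and preserves products and inclusions, which gives the second claim.
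\end{proof}

\begin{prop}[Huneke \cite{Hu}, Itoh {\cite[Theorem 1]{It}}]\label{HI}
If $A$ is Cohen--Macaulay and $Q$ is a parameter ideal, then $Q\cap\ol{Q^2}=Q\ol Q$.
\end{prop}

Suppose that $A$ is Cohen--Macaulay. We call $I$ \emph{stable} if $I^2=QI$ for some parameter reduction $Q$. By Proposition \ref{HI} this equality is equivalent to $I^2\subset Q$. It does not depend on $Q$, because $\ell(A/QI)=e(I)+d\,\ell(A/I)$.

Let $A$ be arbitrary again and put $U=\Spec A\setminus\{\m\}$, so that $H^d_\m(A)=H^{d-1}(U,\cO_U)$. For a system of parameters $\ba=a_1,\dots,a_d$, let $[u;\ba]\in H^d_\m(A)$ be the \v Cech class of $u/(a_1\cdots a_d)$, and let $\ba^n=a_1^n,\dots,a_d^n$. If $A$ is Cohen--Macaulay, then $[u;\ba]=0$ if and only if $u\in(\ba)$.

Let $I=\ol{(\ba)}$, let $\cR$ be $\bigoplus I^n$ or $\bigoplus\ol{I^n}$, and put $X=\Proj\cR\supset U$. The \v Cech complex of the covering of $X$ by the affine sets $D_+(a_i)$, where $a_i\in\cR_1$, shows that for $j\ge-d$
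\begin{equation}\label{cech}
\im\big(H^{d-1}(\cO_X(j))\to H^d_\m(A)\big)
=\{[u;\ba^n]\mid n\ge1,\ u\in\cR_{dn+j}\}.
\end{equation}
In particular, the right side is the same for all parameter reductions $(\ba)$ of $I$.

\begin{defn}[{\cite[\S2]{LT}}]
A normal, Cohen--Macaulay, analytically unramified local ring $A$ is \emph{pseudo-rational} if the natural map $\delta_W\colon H^d_\m(A)\to H^d_E(\cO_W)$ is injective for every proper birational $W\to\Spec A$ with $W$ normal. Here $E$ is the closed fiber.
\end{defn}

An excellent normal local domain of dimension two is pseudo-rational if and only if it is a rational singularity, and then $H^1(\cO_W)=0$ for all such $W$ (\cite[\S2]{LT}, \cite[1.2]{Li}).

We shall test pseudo-rationality by the Brian\c con--Skoda condition
\[
\ol{Q^d}\subset Q\quad\text{for every parameter ideal }Q.\tag{BS}
\]
Part (1) below is due to Lipman and Teissier \cite[2.1]{LT}. For isolated singularities in characteristic zero, a converse as in (2) is due to Shibata \cite{Sh}.

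\begin{prop}\label{BS}
Let $A$ be an excellent normal Cohen--Macaulay local domain.
\begin{enumerate}
\item If $A$ is pseudo-rational, then {\rm(BS)} holds.
\item The converse is true if $d=2$. It is also true if $A$ has a canonical module and $A_\p$ is pseudo-rational for all $\p\ne\m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be the normalized blowing-up of an $\m$-primary ideal. It is also the normalized blowing-up of a parameter ideal $(\ba)$. The kernel of $\delta_X$ is the image of $H^{d-1}(\cO_X)$. By \eqref{cech} it consists of the classes $[u;\ba^n]$ with $u\in\ol{(\ba^n)^d}$. So (BS) holds if and only if $\delta_X$ is injective for all such $X$. This proves (1). It also proves (2) for $d=2$, since every $W$ is then an isomorphism over $U$ and hence is dominated by such an $X$.

In the remaining case let $\omega$ be the canonical module. The canonical sheaf $\omega_W$ is a reflexive subsheaf of the constant sheaf $\omega\otimes\operatorname{Frac}A$. By duality, $\delta_W$ is injective if and only if the inclusion $H^0(\omega_W)\subset\omega$ is an equality \cite[\S4]{LT}. Suppose that (BS) holds and $\theta\in\omega\setminus H^0(\omega_W)$. Then $\theta\notin\omega_{W,w}$ for a point $w$ of codimension one, and $w$ lies over $\m$ by the assumption on the $A_\p$.

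By the dimension formula, the residue field of the valuation ring $V=\cO_{W,w}$ has transcendence degree $d-1$ over $k$. Choose $x_1,\dots,x_d\in\m$ of the same value $n$ such that the residues of $x_2/x_1,\dots,x_d/x_1$ are algebraically independent. Let $X$ be the normalized blowing-up of $(x_1,\dots,x_d)+\m^n$. The local ring of the center of $V$ on $X$ contains the $x_i/x_1$. By the dimension formula it has dimension one, so it equals $V$. Thus $X$ and $W$ are isomorphic near $w$, and $\theta\notin H^0(\omega_X)$. This contradicts the injectivity of $\delta_X$.
\end{proof}

\section{The question of Huneke and Swanson}\label{s:main}

\begin{defn}
For an integer $s\ge0$, we say that $A$ satisfies $(M_s)$ if $I^s\core(I')\subset\core(I)$ for all $I'\subset I$. We put
\[
\Sigma(I)=\sum_{I'\subset I}\core(I').
\]
\end{defn}

The question of Huneke and Swanson is whether $(M_0)$ holds. Clearly $(M_s)$ implies $(M_{s+1})$. By Lemma \ref{compl}, $\Sigma(I\widehat A)=\Sigma(I)\widehat A$, and $A$ satisfies $(M_s)$ if and only if $\widehat A$ does. Here are the two main theorems.

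\begin{thm}\label{main1}
An excellent normal local domain $A$ satisfies $(M_0)$ if and only if $d=2$, $A$ is a rational singularity, and $|k|>2$.
\end{thm}

\begin{proof}
Assume $(M_0)$. Proposition \ref{sharp} gives $d=2$, so $A$ is Cohen--Macaulay. It is rational by Propositions \ref{toBS} and \ref{BS}, and $|k|>2$ by Theorem \ref{F2}. Conversely, a rational singularity satisfies (BS). So $(M_0)$ follows from Theorem \ref{main2} if $k$ is infinite, and from Theorem \ref{Fq} if $k$ is finite.
\end{proof}

\begin{thm}\label{main2}
Let $A$ be Cohen--Macaulay and analytically unramified, with infinite residue field. Then $(M_{d-2})$ is equivalent to {\rm(BS)}. Suppose in addition that $A$ is excellent, has a canonical module, and is pseudo-rational at all primes $\p\ne\m$. Then these conditions hold if and only if $A$ is pseudo-rational.
\end{thm}

\begin{proof}
Proposition \ref{toBS} shows that $(M_{d-2})$ implies (BS). Assume (BS), let $I'\subset I$, and let $Q$ be any parameter reduction of $I$. Then $I^{d-2}\subset Q:I'^2$, so $I^{d-2}\core(I')\subset Q$ by Corollary \ref{upper}. This is $(M_{d-2})$. Under the additional assumptions $A$ is normal by Serre's criterion, and Proposition \ref{BS} applies.
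\end{proof}

Induction on the height gives a form with no assumption on the punctured spectrum.

\begin{cor}
Let $R$ be an excellent normal Cohen--Macaulay domain with a canonical module, all of whose residue fields are infinite. All local rings of $R$ are pseudo-rational if and only if $R_\p$ satisfies $(M_{h-2})$ for every prime $\p$ of height $h\ge2$.\qed
\end{cor}

The two propositions used above rest on Theorem \ref{lower}. They hold for any residue field.

\begin{prop}\label{sharp}
No Noetherian local ring of dimension $d\ge3$ satisfies $(M_{d-3})$. In particular, none satisfies $(M_0)$.
\end{prop}

\begin{proof}
We may assume that $A$ is complete. Let $z$ be as in Theorem \ref{lower} and let $\ba$ be a system of parameters. For $n\ge1$ put $I=\ol{(\ba^{dn})}$ and $f=(a_1\cdots a_d)^n\in I$. If $(M_{d-3})$ holds, then $zf^{d-1}\in I^{d-3}\Sigma(I)\subset(\ba^{dn})$. Hence $[z;\ba^n]=[zf^{d-1};\ba^{dn}]=0$ for all $n$. So $zH^d_\m(A)=0$, contrary to the choice of $z$.
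\end{proof}

\begin{prop}\label{toBS}
If $A$ is Cohen--Macaulay and analytically unramified, then $(M_{d-2})$ implies {\rm(BS)}.
\end{prop}

\begin{proof}
Theorem \ref{lower}, applied to $\widehat A$, gives $f^2\in\Sigma(I)$ for every $f\in I$. Therefore
\begin{equation}\label{squares}
f^2I^{d-2}\subset\core(I)\quad\text{for all $I$ and all }f\in I.
\end{equation}
Let $Q=(a_1,\dots,a_d)$ be a parameter ideal, $u\in\ol{Q^d}$, and $\fc=(a_2,\dots,a_d)$. To show $u\in Q$, we may add a multiple of $a_1^d$ to $u$. By prime avoidance we may thus assume that $u$ lies in no minimal prime of $\fc$. Then
\[
Q_1=(a_1u,\ a_2^{d+1},\dots,a_d^{d+1})
\]
is a parameter ideal, and $I=\ol{Q_1}$ contains $\fc^{d+1}$.

We check by valuations that $ua_2\in I$. If $v(a_1)\le v(a_2)$, then $v(ua_2)\ge v(a_1u)$. Otherwise $v(Q)=v(\fc)$, and $v(ua_2)\ge(d+1)v(\fc)$. In both cases $v(ua_2)\ge v(Q_1)$.

Now $u^2(a_2\cdots a_d)^d$ is the product of $(ua_2)^2$ and a monomial in $a_2,\dots,a_d$ of degree $d(d-1)-2=(d+1)(d-2)$. This monomial lies in $I^{d-2}$, so $u^2(a_2\cdots a_d)^d\in Q_1$ by \eqref{squares}. Since systems of parameters are regular sequences, we can cancel $a_2^d,\dots,a_d^d$ to get $u^2\in(a_1u)+\fc$. Cancelling $u$ gives $u\in Q$.
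\end{proof}

\begin{ex}
Here is a three-dimensional analogue of Lee's example. In $A=\mathbb C[[x,y,z]]$ put $\fa=(xyz,\ x^3+y^3+z^3)$ and $I'=\fa+\m^4\subset I=\m^3$. The graded ring defined by $\fa$ is reduced, with Hilbert function $1,3,6,8,9,9,\dots$. Hence $I'$ is integrally closed, and $\m^8=\fa\m^5+l^4\m^4$ for a general linear form $l$. So $I'^2=(\fa+(l^4))I'$, and $(xyz)^2\in\core(I')$. This element is not in the reduction $(x^3,y^3,z^3)$ of $I$.
\end{ex}

\begin{ex}\label{nonisol}
Let $S=\mathbb C[x,y,z,w]_{(x,y,z,w)}$, $F=x^3+y^3+z^3$, and $A=S/(F)$. This normal Gorenstein ring is not a rational singularity, but we claim that it satisfies (BS), and hence $(M_1)$.

Each ring $A_N=S/(F+w^N)$ with $N\ge2$ is a weighted homogeneous isolated singularity with negative $a$-invariant, so it is rational \cite{Wa}. Let $\q\subset S$ be generated by lifts of a system of parameters of $A$. Let $u\in S$ satisfy in $A$ an equation of integral dependence of degree $n$ over $\q^3A$. For large $N$, Nakayama's lemma gives $(F)+\q^{3n}=(F+w^N)+\q^{3n}$. Then $u$ is integral over $\q^3A_N$, so $u\in(F+w^N)+\q=(F)+\q$.
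\end{ex}

We have not settled the following.

\begin{quest}
Let $d\ge3$. Does $(M_{d-2})$ hold in pseudo-rational rings with finite residue field? Can it hold in a normal isolated singularity that is not Cohen--Macaulay?
\end{quest}

\section{Comparison of $\core(I)$ and $Q:I$ for two ideals}\label{s:comp}

In this section $A$ is Cohen--Macaulay. For infinite $k$ the following bound is essentially known; compare \cite{HT} and \cite{PU}. We include a proof that also covers the finite fields we need.

\begin{lem}\label{bound}
Let $Q$ be a parameter reduction of $I$. Assume that $k$ is infinite, or that $|k|>2$ and $I$ is stable. Then $\core(I)\subset Q(Q:I)$.
\end{lem}

\begin{proof}
Let $Q=(a_1,\dots,a_d)$ and $x=\sum r_ia_i\in\core(I)$. Put $a=a_1$, $\fc=(a_2,\dots,a_d)$ and $C=A/\fc$. We compute in the total quotient ring of $C$. By symmetry it suffices to show that $r_1h/a\in C$ for all $h\in I$. Since $x$ lies in every reduction,
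\begin{equation}\label{swap}
r_1a/a'\in C\quad\text{whenever $(a')+\fc$ is a reduction of $I$}.
\end{equation}

Let $k$ be infinite. Write an equation of integral dependence of $h$ over $Q$ as $G(h,a_1,\dots,a_d)=0$, where $G$ is a form of degree $n$ over $A$, monic in the first variable. Put $\Phi(T)=G(T,1,0,\dots,0)$ and $y=h/a$, so that $\Phi(y)=0$. Choose $t_1,\dots,t_n\in A$ with distinct residues such that every $\Phi(t_j)$ is a unit. Then $y-t_j$ is a unit of $C[y]$. Substituting $h=(h-t_ja)+t_ja$ in $G$ shows that $a$ is integral over $(h-t_ja)+\fc$. So $r_1(y-t_j)^{-1}\in C$ by \eqref{swap}. By Lagrange interpolation, the $n$ elements $\prod_{i\ne j}(y-t_i)$ generate the $C$-module $C[y]$. Dividing by the unit $\prod_i(y-t_i)$, we see that the $(y-t_j)^{-1}$ generate it too. Hence $r_1y\in C$.

Now let $|k|>2$ and $I^2=QI$. Then $B=a^{-1}IC$ is a ring, finite over $C$. Let $\varepsilon$ be a unit of $B$ and lift $a\varepsilon$ to $a'\in I$. We have $a'IC=I^2C$ and $I^2\cap\fc=(aI+\fc I)\cap\fc=\fc I$. Thus $I^2=a'I+\fc I$, and $r_1\varepsilon^{-1}\in C$ by \eqref{swap}. All residue fields of the semilocal ring $B$ have more than two elements. By the Chinese remainder theorem, every element of $B$ is therefore a sum of two units. Hence $r_1B\subset C$.
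\end{proof}

The next theorem is the source of all the inclusions of cores in this paper.

\begin{thm}\label{key}
Let $I'\subset I$ have parameter reductions $Q'$ and $Q$.
\begin{enumerate}
\item If $u\in I$ and $uQ'\subset Q$, then $u(Q':I')\subset Q$.
\item If $u\in A$ and $uQ'^2\subset Q$, then $uQ'(Q':I')\subset Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from (1) applied to the elements of $uQ'$. For (1), let $(K,\partial)$ be the Koszul complex on generators $b_1,\dots,b_d$ of $Q$, and $(K',\partial')$ the one on $d$ generators of $Q'$. We first show that
\begin{equation}\label{strict}
y\in K_i,\quad i\ge1,\quad \partial y\in I^2K_{i-1}
\quad\Longrightarrow\quad y\in IK_i.
\end{equation}
If $\sum b_jy_j\in I^2$, then $\sum b_jy_j\in QI$ by Proposition \ref{HI}. Since $Q/QI$ is free over $A/I$ on the $b_j$, all $y_j$ lie in $I$. Each coordinate of $\partial y$ has the form $\sum b_jy_j$, and each coordinate of $y$ occurs up to sign as a $y_j$ in one of these sums. This proves \eqref{strict}.

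Multiplication by $u$ defines a map $A/Q'\to A/Q$. Lift it to a chain map $\varphi\colon K'\to K$ with $\varphi_0=u$. We claim that $\varphi(K'_i)\subset IK_i$ for all $i$. This holds for $i=0$. If it holds for $i-1$, then
\begin{equation}\label{step}
\partial\varphi(K'_i)=\varphi(\partial'K'_i)\subset Q'IK_{i-1}\subset I^2K_{i-1},
\end{equation}
and \eqref{strict} gives it for $i$.

The top component $\varphi_d$ is multiplication by some $c\in A$, and \eqref{step} for $i=d$ gives $cQ\subset Q'I$. Choose $n$ with $I^{n+1}=QI^n$. Then $cI^{n+1}\subset Q'I^{n+1}$, so $c\in\ol{Q'}=I'$ by the determinant trick.

Let $x\in Q':I'$. The dual complexes $K^*$ and $K'^*$ are free resolutions of $A/Q$ and $A/Q'$. The map $(x\varphi)^*\colon K^*\to K'^*$ lifts the multiplication by $xc$ from $A/Q$ to $A/Q'$, which is zero. Hence $(x\varphi)^*$ is null-homotopic, and so is $x\varphi$. In degree $0$ this gives $xu\in Q$.
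\end{proof}

Combining part (2) with Lemma \ref{bound} for $I'$ gives the following.

\begin{cor}\label{upper}
If $k$ is infinite, $I'\subset I$, and $Q$ is a parameter reduction of $I$, then $Q:I'^2\subset Q:\core(I')$.\qed
\end{cor}

\begin{thm}\label{stable}
Let $k$ be infinite and let $Q$ be a parameter reduction of $I$.
\begin{enumerate}
\item If $I$ is stable, then $\core(I')\subset\core(I)$ and $Q':I'\subset Q:I$ for every $I'\subset I$ with parameter reduction $Q'$.
\item Let $A$ be analytically unramified, with $d\ge3$ or $\chr k\ne2$. Then $Q:\Sigma(I)=Q:I^2$. Moreover $\Sigma(I)=\core(I)$ if and only if $I$ is stable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Every parameter reduction of $I$ contains $I'^2$, and hence contains $\core(I')$ by Corollary \ref{upper}. The second inclusion holds because Theorem \ref{key}(1) applies to every $u\in I$.

(2) Apply Theorem \ref{lower} to $\widehat A$. For $f,g\in I$ it gives $fg\in\Sigma(I)$, directly if $d\ge3$, and through $2fg=(f+g)^2-f^2-g^2$ if $\chr k\ne2$. So $I^2\subset\Sigma(I)$, and Corollary \ref{upper} gives the equality of colons. If $\Sigma(I)=\core(I)$, then $I^2\subset Q$, so $I$ is stable. The converse is (1).
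\end{proof}

\begin{ex}
The case $d=\chr k=2$ must be excluded in (2). Let $k=\F_2(s_1,s_2,t_1,t_2)$ and
\[
G=k[x_1,x_2,y,z]/(q_1,q_2),\qquad q_i=x_i^2+s_iy^2+t_iz^2.
\]
Let $A$ be the local ring of $G$ at the origin. The derivations $\partial/\partial s_i$ and $\partial/\partial t_i$ show that this complete intersection is an isolated singularity, so it is normal.

Let $l_1,l_2$ be independent linear forms. The determinant of $l_1^2,l_2^2,q_1,q_2$ with respect to $x_1^2,x_2^2,y^2,z^2$ is a nontrivial $k^2$-linear combination of $1,s_1,s_2,t_1,t_2,s_1t_2+s_2t_1$. It is therefore nonzero, and $G/(l_1,l_2)\cong k[u,v]/(u^2,v^2)$. So any two elements of $\m$ that are independent modulo $\m^2$ generate a reduction $Q$ of $\m$. Every such $Q$ contains $\m^3$ and all squares of elements of $\m$, and $\m^2\ne Q\m$.

If $I'\ne\m$, it follows that $I'\subset(f)+\m^2$ for some $f\in\m$. Then $I'^2\subset Q$, and $\core(I')\subset Q$ by Corollary \ref{upper}. Thus $\Sigma(\m)=\core(\m)$, although $\m$ is not stable.
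\end{ex}

\section{Existence of ideals whose core contains given squares}\label{s:exist}

The aim of this section is the following substitute for \cite[Theorem 5.1]{OWY}. The residue field is arbitrary.

\begin{thm}\label{lower}
Let $A$ be complete. There is $z\in A$ with $zH^d_\m(A)\ne0$ such that
\[
z\,(f_1,\dots,f_{d-1})^2\subset\Sigma(I)
\]
for every $I$ and all $f_1,\dots,f_{d-1}\in I$. If $A$ is reduced and Cohen--Macaulay, one can take $z=1$.
\end{thm}

We first need a variant of the local Bertini theorem \cite{Fl} that prescribes the element to high order. A ring is \emph{generically reduced} if its localizations at the minimal primes are fields.

\begin{lem}\label{bertini}
Let $(B,\n)$ be a complete, equidimensional, generically reduced local ring of dimension $e\ge2$. Let $f\in\n$ and $N\ge1$. Then there is $g\in f+\n^N$ such that $B/(g)$ is generically reduced and equidimensional of dimension $e-1$.
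\end{lem}

\begin{proof}
Let $B_1,\dots,B_r$ be the quotients of $B$ by its minimal primes. Each $B_j$ has a nonzero derivation $D_j\colon B_j\to B_j$. Indeed, $B_j$ is finite over a subring $\Lambda[[x_1,\dots,x_n]]$ with $n\ge1$, where $\Lambda$ is a field or a discrete valuation ring. In characteristic $0$, extend $\partial/\partial x_1$ to $\operatorname{Frac}B_j$. In characteristic $p$, this field is a finite inseparable extension of the fraction field of $\Lambda[[x_1^p,x_2,\dots,x_n]]$, so it has a nonzero derivation over that ring. In both cases, by finiteness, a nonzero multiple of the derivation preserves $B_j$.

Choose $h\in\n^N$ outside the minimal primes such that
\begin{itemize}
\item $B_h$ is regular, so that $B_h=\prod_j(B_j)_h$;
\item $h\prod_jB_j$ lies in the image of $B$;
\item $(B_j)_h$ contains $\mathbb Q$ whenever $B_j$ has characteristic $0$.
\end{itemize}
This is possible because each condition holds for all elements of some ideal contained in no minimal prime. The minimal primes of $(h)$ have height one, so they do not contain $\n^N$. By prime avoidance we may change $f$ modulo $\n^N$ so that it lies in none of them.

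Fix $j$ and work in the regular domain $(B_j)_h$. Since $D_j\ne0$, there is $u\in B_j$ with $\delta:=D_j(f/h^2+u)\ne0$. Let $T=\mathbb Z$ in characteristic $0$, and $T=\{h^{pn}\mid n\ge1\}$ in characteristic $p$. This infinite set is killed by $D_j$, and differences of distinct elements of $T$ are units. So a given prime contains $f/h^2+u+\tau$ for at most one $\tau\in T$. Choose $\tau$ such that $\psi_j=f/h^2+u+\tau$ is nonzero and avoids the finitely many height one primes containing $\delta$. If a height one prime $\q$ contains $\psi_j$, then $D_j\psi_j=\delta\notin\q$. Hence $\psi_j$ is a uniformizer at $\q$.

By the second condition on $h$, some $g\in f+hB$ has image $h^2\psi_j$ in every $B_j$. It lies in no minimal prime of $B$, and $B$ is catenary, so $B/(g)$ is equidimensional of dimension $e-1$. No minimal prime of $(g)$ contains $h$, by the choice of $f$. So $B/(g)$ is generically reduced by the choice of the $\psi_j$.
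\end{proof}

\begin{prop}\label{curve}
Let $A$ be complete, reduced and equidimensional, and let $c\in\prod_{i<d}\ann H^i_\m(A)$. Given $f_1,\dots,f_{d-1}\in\m$ and $N\ge1$, there is a system of parameters $\ba$ with $a_i\in f_i+\m^N$ for $i<d$ and $a_d\in\m^N$, such that $I'=\ol{(\ba)}$ satisfies $cI'^2\subset\core(I')$.
\end{prop}

\begin{proof}
Apply Lemma \ref{bertini} $d-1$ times. We get $a_i\in f_i+\m^N$ such that $\fa=(a_1,\dots,a_{d-1})$ defines a generically reduced ring of dimension one. Put $\fb=\sqrt\fa$ and $C=A/\fb$. The normalization $\widetilde C$ is finite over $C$. So there is $h\in\m^N$ that is a nonzerodivisor on $C$ with $h\widetilde C\subset C$. Put $a_d=h^2$, and note that $\fb A_h=\fa A_h$.

Let $P_1$ and $P$ be the preimages in $A$ of $h\widetilde C$ and $h^2\widetilde C$. The ideal $P$ is integrally closed and contains $(\ba)$, so $I'\subset P$. From $P=\fb+hP_1$ and $P_1^2\subset P$ we get $P^2\subset(\fb+(a_d))P$. Hence, for every $n\ge1$,
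\begin{align*}
I'^{\,dn+2-d}&\subset(\fb+(a_d))^{d(n-1)+1}\subset(a_d^n)+\fb^{(d-1)(n-1)+1}\\
&\subset(a_d^n)+\big((a_1^n,\dots,a_{d-1}^n):a_d^\infty\big).
\end{align*}
These inclusions persist in $S=A(t)$. They show that $[u;\ba^n]=0$ for all $u\in I'^{\,dn+2-d}S$.

Let $J$ be a reduction of $I'$, and choose a parameter reduction $(\bb)\subset JS$ of $I'S$. Apply \eqref{cech} with $\cR=\bigoplus I'^nS$ and $j=2-d$, first to $\ba$ and then to $\bb$. We obtain $[u;\bb]=0$ for all $u\in I'^2$.

The map $S/(\bb)\to H^d_\m(S)$, $u\mapsto[u;\bb]$, is an edge map of the spectral sequence of Koszul cohomology
\[
H^p(\bb;H^q_\m(S))\Longrightarrow H^{p+q}(\bb;S).
\]
Its kernel is thus filtered by one subquotient of $H^{d-q}(\bb;H^q_\m(S))$ for each $q<d$. Since $H^q_\m(S)=H^q_\m(A)\otimes S$, the kernel is killed by $c$. Therefore $cI'^2\subset JS\cap A=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
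Given $I$, choose $N$ with $\m^N\subset\core(I)\subset\Sigma(I)$. We are then free to change the $f_i$ modulo $\m^N$. If $A$ is reduced and Cohen--Macaulay, Proposition \ref{curve} with $c=1$ gives the assertion, because its ideal $I'$ lies in $I$.

In general, fix a prime $\p$ such that $B=A/\p$ has dimension $d$, and $w\in A$ with $\ann w=\p$. By local duality, the modules $H^i_\m(B)$ with $i<d$ have nonzero annihilators in the domain $B$. Let $c\in A\setminus\p$ map into their product, and put $z=wc$. Then $z\ne0$ in $A_\p$. The Matlis dual of $H^d_\m(A)$ localizes at $\p$ to the canonical module of the Artinian ring $A_\p$, which is faithful. Hence $zH^d_\m(A)\ne0$.

Apply Proposition \ref{curve} to $B$, and lift $\ba$ to $A$ keeping the congruences modulo $\m^N$. Take $M\ge N$ with $\m^MB\subset(\ba)B$, and put $I'=\ol{(\ba)+\m^M}\subset I$. If $J$ is a reduction of $I'$, then $JB$ is a reduction of $\ol{(\ba)B}$. So $c(\ba)^2\subset J+\p$, and $z(\ba)^2\subset J$. Thus $z(\ba)^2\subset\core(I')\subset\Sigma(I)$.
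\end{proof}

\section{Rational singularities with finite residue field}\label{s:finite}

In this section $A$ is a two-dimensional excellent rational singularity and $k$ is finite. Let $X$ be the normalized blowing-up of an $\m$-primary ideal, and $E$ its reduced closed fiber. Then $H^0(\cO_X)=A$ and $H^1(\cO_X)=0$. Also $H^2$ vanishes on coherent sheaves. So if $\mathcal F$ is coherent with $H^1(\mathcal F)=0$, then every coherent quotient of $\mathcal F^{\oplus r}$ has $H^1=0$.

\begin{lem}\label{point}
The curve $E$ has a $k$-rational point.
\end{lem}

\begin{proof}
The curve is geometrically connected by Zariski's theorem, and geometrically reduced because $k$ is perfect. So $H^0(\cO_E)=k$, and we know that $H^1(\cO_E)=0$. By Fulton's formula \cite{Fu}, the number of $k$-points of a projective $k$-scheme equals, in $k$, the alternating sum of the traces of the $|k|$-th power map on the cohomology of its structure sheaf. For $E$ this sum is $1$.
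\end{proof}

\begin{lem}\label{twogen}
Every $I$ has a parameter reduction and is stable.
\end{lem}

\begin{proof}
Let $X$ be the normalized blowing-up of $I$. The sheaf $\cL=I\cO_X$ is ample and is generated by $H^0(\cL)=I$. Let $D_0$ be a $k$-rational point of $E$. Number the components $E_1,\dots,E_r$ of $E$ so that the reduced curves $D_i=E_1\cup\dots\cup E_i$ are connected and contain $D_0$.

The ring $H^0(\cO_{D_i})$ is a field that embeds in the residue field of $D_0$, so it is $k$. Thus $A\to H^0(\cO_{D_i})$ is surjective, and the ideal sheaf $\mathcal I_i$ of $D_i$ has $H^1(\mathcal I_i)=0$. As $\cL$ is generated by global sections, $H^1(\mathcal I_i\otimes\cL)=0$. So $I\to H^0(\cL|_{D_i})$ is surjective. We also have $H^1(\cO_{D_i})=H^1(\cL|_{D_i})=0$, and Riemann--Roch gives
\[
\dim_kH^0(\cL|_{D_i})=1+\deg\cL|_{D_i}.
\]
This strictly increases with $i$, since $\cL$ is ample. Hence for each $i\ge1$ some section $s_i\in I$ vanishes on $D_{i-1}$ but not identically on $E_i$.

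Put $b_0=0$. Let $b_i=b_{i-1}+s_i$ if $b_{i-1}$ vanishes identically on $E_i$, and $b_i=b_{i-1}$ otherwise. Then $b=b_r$ vanishes identically on no $E_i$. Its zero scheme $C\subset X$ is therefore finite over $A$, hence semilocal, and $\cL|_C$ is trivial. Since $H^1(\cO_X)=0$, the sequence
\[
0\to\cO_X\xrightarrow{\ b\ }\cL\to\cL|_C\to0
\]
lets us lift a generator of $\cL|_C$ to some $a\in I$. Then $(a,b)\cO_X=I\cO_X$, so $(a,b)$ is a reduction of $I$. Stability follows from Propositions \ref{BS}(1) and \ref{HI}.
\end{proof}

\begin{rem}
For regular $A$, Lemma \ref{twogen} conflicts with an example stated by Fouli and Olberding \cite{FO}, of an integrally closed $\m$-primary ideal with no two-generated reduction. For this reason we have written out the proof in full. The lemma is used only in Theorem \ref{Fq}.
\end{rem}

\begin{thm}\label{Fq}
If $|k|>2$, then $A$ satisfies $(M_0)$.
\end{thm}

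\begin{proof}
Let $I'\subset I$. By Lemmas \ref{twogen} and \ref{bound}, $\core(I')\subset Q'(Q':I')$ for a parameter reduction $Q'$ of $I'$. Let $J$ be a reduction of $I$, and let $Q\subset JA(t)$ be a parameter reduction of the stable ideal $IA(t)$. Then $Q'^2\subset Q$. Theorem \ref{key}(2), applied in $A(t)$ with $u=1$, gives $Q'(Q':I')\subset Q\cap A\subset J$.
\end{proof}

For $k=\F_2$ we first give a counterexample in a regular ring, and then move it to $A$ through the minimal resolution.

\begin{lem}\label{local}
Let $(R,\n)$ be a two-dimensional regular local ring with residue field $\F_2$ and $\n=(x,y)$. Put
\[
\fa=(x^2,xy,y^3),\qquad\q=(x^2+y^2,xy),\qquad\xi=x^2+y^3.
\]
Then $\fa$ is integrally closed, $\fa\subset\n^2=\ol\q$, $\n^3\subset\q$ and $\xi\notin\q$. Moreover $(\xi)+\n\fa\subset\core(\fa)$.
\end{lem}

\begin{proof}
The ideal $\fa=\n(x,y^2)$ is a product of integrally closed ideals, so it is integrally closed by Zariski's theorem. The assertions on $\q$ follow from $\n^3=\q\n$ and $x^2\notin\q$.

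Let $\fj$ be a reduction of $\fa$. Then $\ell(R/\fj)\le e(\fa)\le\ell(R/(\xi,xy))=5$, while $\ell(R/\fa)=4$. So $\n\fa\subset\fj$. Suppose that $\xi\notin\fj$. Then $\fa/\fj\cong\F_2$, and exactly one of $x^2,y^3$ lies in $\fj$. So for some $\epsilon\in\{0,1\}$,
\[
\fj=(y^3,\ x(y+\epsilon x))+\n\fa\quad\text{or}\quad\fj=(x^2,\ y(x+\epsilon y^2))+\n\fa.
\]
Let $V$ be the discrete valuation ring $R/(y+\epsilon x)$ or $R/(x+\epsilon y^2)$ accordingly. Then $\fj V\subset\n\fa V$, which is impossible for a reduction.
\end{proof}

\begin{thm}\label{F2}
If $k=\F_2$, then $A$ does not satisfy $(M_0)$.
\end{thm}

\begin{proof}
By Lemma \ref{local} we may assume that $A$ is not regular. Let $X$ be the minimal resolution, and let $P\in E$ be a $k$-rational point. Apply Lemma \ref{local} to $R=\cO_{X,P}$. We regard $\n$, $\fa$ and $\q$ also as ideal sheaves, trivial outside $P$.

Let $\cL=\cO_X(-Z)$ be ample, where $Z>0$ is a cycle supported on $E$. Fix a generator of $\cL_P$, and use it to view germs of sections of $\cL$ and $\cL^2$ as elements of $R$. Replace $Z$ by a large multiple. By Serre's theorems we may then assume that $\fa\cL$ is generated by global sections, and that there are
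\begin{itemize}
\item $z\in H^0(\cL^2)$ with germ in $\xi+\n\fa$;
\item $b\in H^0(\cL)$ with germ in $xy+\n\q$, vanishing identically on no component of $E$.
\end{itemize}
The sheaf $\q\cL/b\cO_X$ is locally cyclic on the zero scheme of $b$, which is finite over $A$. So it is cyclic. Since $H^1(\cO_X)=0$, a generator lifts to $a\in H^0(\q\cL)$, and $(a,b)\cO_X=\q\cL$. Put
\[
I'=H^0(\fa\cL),\qquad I=\ol{(a,b)}=H^0(\n^2\cL).
\]
These are integrally closed $\m$-primary ideals with $I'\subset I$. We show that $z\in\core(I')$ and $z\notin(a,b)$.

Let $J=(c_1,\dots,c_n)$ be a reduction of $I'$. Then $J\cO_X=\fj\cL$ for a reduction $\fj$ of $\fa$, so $z\in H^0(\fj\cL^2)$ by Lemma \ref{local}. Let $\mathcal K$ be the kernel of the surjection $\cL^{\oplus n}\to\fj\cL^2$ given by the $c_i$. The Koszul relations are global sections of $\mathcal K$ and generate it outside $P$. Hence $H^1(\mathcal K)=0$, and $z\in JH^0(\cL)\subset J$.

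Suppose now that $z=ra+sb$ with $r,s\in A$. Let $Y$ be the least effective cycle on $E$ with $r,s\in H^0(\cL(Y))$. Then $Y>0$, because the germ of $z$ is not in $\q$. For a local section $g$ of $\n$ we can write $gz=\alpha a+\beta b$ with local sections $\alpha,\beta$ of $\cL$, since $\n^3\subset\q$. The Koszul complex $0\to\cO_X\to\cL^{\oplus2}\to\cL^2$ of $a,b$ is exact. Twisting it by $Y$, we find a local section $\gamma$ of $\cO_X(Y)$ with
\[
(gr-\alpha,\ gs-\beta)=\gamma\,(b,-a).
\]
The class of $\gamma$ modulo $\cO_X$ does not depend on $\alpha$ and $\beta$. So $g\mapsto\gamma$ defines a homomorphism $\n\to\cO_Y(Y)$.

At each generic point of $Y$, one of $r,s$ generates $\cL(Y)$, by the minimality of $Y$. Taking $g=1$, we see that the homomorphism is surjective there. The sheaves $\cO_Y$ and $\cO_Y(Y)$ have no embedded points and have the same length at each generic point. So the homomorphism induces an injection $\n\cO_Y\to\cO_Y(Y)$ with cokernel of finite length. Therefore
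\[
\chi(\cO_Y)-1\le\chi(\n\cO_Y)\le\chi(\cO_Y(Y))=\chi(\cO_Y)+Y^2,
\]
that is, $Y^2\ge-1$.

On the other hand, the function $D\mapsto-D^2-2\chi(\cO_D)$ is additive on effective cycles \cite[\S13]{Li}. It is nonnegative on the components of $E$ because the resolution is minimal \cite[27.3]{Li}. Since $H^1(\cO_Y)=0$, we get $Y^2\le-2\chi(\cO_Y)\le-2$, a contradiction.
\end{proof}

\begin{thebibliography}{OWY}

\bibitem[Fl]{Fl} H. Flenner, \emph{Die S\"atze von Bertini f\"ur lokale Ringe}, Math. Ann. \textbf{229} (1977), 97--111.

\bibitem[FO]{FO} L. Fouli and B. Olberding, \emph{Generators of reductions of ideals in a local Noetherian ring with finite residue field}, arXiv:1708.04770.

\bibitem[Fu]{Fu} W. Fulton, \emph{A fixed point formula for varieties over finite fields}, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem[Hu]{Hu} C. Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

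\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Cores of ideals in $2$-dimensional regular local rings}, Michigan Math. J. \textbf{42} (1995), 193--208.

\bibitem[HT]{HT} C. Huneke and N. V. Trung, \emph{On the core of ideals}, Compos. Math. \textbf{141} (2005), 1--18.

\bibitem[HyS]{HyS} E. Hyry and K. E. Smith, \emph{On a non-vanishing conjecture of Kawamata and the core of an ideal}, Amer. J. Math. \textbf{125} (2003), 1349--1410.

\bibitem[It]{It} S. Itoh, \emph{Integral closures of ideals generated by regular sequences}, J. Algebra \textbf{117} (1988), 390--401.

\bibitem[Le]{Lee} K. Lee, \emph{A short note on containment of cores}, Comm. Algebra \textbf{36} (2008), no.~10; arXiv:math/0703366.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

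\bibitem[OWY]{OWY} T. Okuma, K.-i. Watanabe and K. Yoshida, \emph{A characterization of two-dimensional rational singularities via core of ideals}, arXiv:1511.01553.

\bibitem[PU]{PU} C. Polini and B. Ulrich, \emph{A formula for the core of an ideal}, Math. Ann. \textbf{331} (2005), 487--503.

\bibitem[RS]{RS} D. Rees and J. D. Sally, \emph{General elements and joint reductions}, Michigan Math. J. \textbf{35} (1988), 241--254.

\bibitem[Sh]{Sh} K. Shibata, \emph{Rational singularities, $\omega$-multiplier ideals, and cores of ideals}, Michigan Math. J. \textbf{66} (2017), 309--346.

\bibitem[SH]{SH} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem[Wa]{Wa} K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, Commutative algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math. 84, Dekker, 1983, 339--351.

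\end{thebibliography}

\end{document}
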